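# Necessary and sufficient conditions for Galois scaffolds on cyclic $p^n$-extensions in characteristic $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elder and Keating gave sufficient conditions on a Witt vector for the corresponding cyclic extension of a local field of characteristic $p$ to have a Galois scaffold. We give a necessary and sufficient condition, valid for every totally ramified cyclic $p^n$-extension, and a formula for the largest possible precision. We also determine all pairs of a ramification sequence and a precision that occur. The Elder–Keating inequalities and precision are optimal unless a certain minimum is attained twice. In that case scaffolds can exist well outside their range.

## 1. Introduction

Let $K=k((\pi))$ with $k$ perfect of characteristic $p$. Let $n\ge2$ and $q=p^n$. Extend the valuation $v_K$ to an algebraic closure $\bar K$, and put $v=qv_K$.

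Throughout, $L/K$ is a totally ramified cyclic extension of degree $q$ with group $G$, so $v$ is the normalized valuation of $L$. Its lower breaks $b_1<\dots<b_n$ are prime to $p$. They are related to the upper breaks by $u_1=b_1$ and $b_{i+1}-b_i=p^i(u_{i+1}-u_i)$. Put
$$\gamma_i=b_{i+1}-qu_i\quad(1\le i<n),\qquad \gamma=\min_i\gamma_i .$$

We number Witt coordinates from $1$. We write $\phi$, $V$ and $[\,\cdot\,]$ for Frobenius, Verschiebung and the Teichmüller lift. Sums of vectors are Witt sums. We have $L=K(\vec x)$ with $\phi\vec x=\vec x+\vec\beta$, where $\vec\beta\in W_n(K)$ is *reduced*: each $v_K(\beta_i)$ is nonnegative or prime to $p$. Then (see [Th] and [EK1, §3])
$$u_i=\max_{j\le i}\bigl(-p^{i-j}v_K(\beta_j)\bigr).\tag{1}$$
Let $\sigma$ be the generator of $G$ with $\sigma\vec x=\vec x+1$, and put $\sigma_i=\sigma^{p^{i-1}}$.

For $0\le s<q$ with base-$p$ digits $s_{(j)}$, put $\mathfrak b(s)=\sum_i s_{(n-i)}p^{n-i}b_i$. For $t\in\mathbb Z$, define $0\le\mathfrak a(t)<q$ by $\mathfrak b(\mathfrak a(t))\equiv-t\pmod q$. The symbol $O(r)$ denotes a term of valuation at least $r$.

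**Definition** ([BCE]). A *Galois scaffold of precision* $\mathfrak c\in\mathbb Z_{\ge1}$ consists of $\lambda_t\in L$ for $t\in\mathbb Z$ and $\Psi_1,\dots,\Psi_n\in K[G]$ with the following properties. We have $v(\lambda_t)=t$, $\lambda_{t+q}/\lambda_t\in K$, $\Psi_i(1)=0$, and
$$\Psi_i\lambda_t=u_{it}\lambda_{t+p^{n-i}b_i}+O(t+p^{n-i}b_i+\mathfrak c),$$
where $u_{it}\in\mathcal O_K^\times$ if $\mathfrak a(t)_{(n-i)}\ge1$, and $u_{it}=0$ otherwise.

If $L/K$ has a scaffold, we write $\mathfrak c(L/K)$ for the largest possible precision. It is finite by Corollary D.

### Previous results

Byott and Elder [BE] gave a sufficient condition for a scaffold when $n=2$, and showed that it is necessary when $p=3$. For general $n$, Elder and Keating proved the following.

**Theorem** ([EK1, Theorem 5.1]). *Suppose that $\gamma>0$ and that $\beta_i=\beta_1\omega_i^{p^{n-1}}+\kappa_i$, where $\omega_i,\kappa_i\in K$, $v_K(\kappa_i)>v_K(\beta_i)$ and $p^{n-1}v_K(\kappa_i)>-b_i$. Then $L/K$ has a scaffold of precision $\gamma$.*

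They later extended the construction to arbitrary $p$-groups [EK2]. Both papers give sufficient conditions only, and both force $u_i\equiv u_1\pmod{p^{n-1}}$.

Keating [Ke] proved that an extension has a scaffold if and only if it is semistable in the sense of Bondarko. He deduced the necessary condition $b_i\equiv b_1\pmod q$. Bondarko [Bo] had characterized abelian semistable extensions through the Kummer theory of formal groups. That characterization is not in terms of Witt vectors, and the passage to a scaffold in [Ke] gives only precision $1$.

### New results

Substituting $\pi+\pi\epsilon$ for $\pi$ defines a ring homomorphism $K\to K[\epsilon]/(\epsilon^q)$. Put
$$\vec U=\vec\beta+\phi\vec\beta+\dots+\phi^{n-1}\vec\beta,\qquad \vec D=\vec U(\pi+\pi\epsilon)-\vec U(\pi)\in W_n\bigl(K[\epsilon]/(\epsilon^q)\bigr).$$
On $\bar K[\epsilon]/(\epsilon^q)$, let $v_K$ denote the least valuation of a coefficient.

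**Theorem A.** *$L/K$ has a Galois scaffold if and only if there are $t_1,\dots,t_n\in\bar K$ with $v_K(t_i)=b_i/p^{i-1}$ such that*
$$(Z_1,\dots,Z_n)=\sum_{i=1}^nV^{n-i}\bigl([t_i]\vec D\bigr)$$
*satisfies $v_K(Z_j)>0$ for $j<n$ and $v_K(Z_n)\ge0$. For any such $t_i$,*
$$\mathfrak c(L/K)=\min_{j<n}\,p^{n-j}v_K(Z_j).$$

In the range considered by Elder and Keating, the criterion becomes linear.

**Theorem B.** *Suppose $\gamma>0$, and put $B_i=\beta_i+\beta_i^p+\dots+\beta_i^{p^{n-1}}$. Then $L/K$ has a Galois scaffold if and only if*
$$K^q+K^qB_1+\dots+K^qB_n$$
*contains a nonzero element $y$ with $p\nmid v_K(y)$. In that case $\mathfrak c(L/K)\ge\gamma$.*

Here $K^q$ is the field of $q$th powers. The next theorem determines the possible breaks and precisions.

**Theorem C.** *Let $0<b_1<\dots<b_n$ and $\mathfrak c\ge1$ be integers, and put $b_{n+1}=\infty$. Some totally ramified cyclic extension of $K$ of degree $q$ has lower breaks $b_1,\dots,b_n$ and a scaffold of precision $\mathfrak c$ if and only if the following two conditions hold.*

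*(i) $p\nmid b_1$, and $b_i\equiv b_1\pmod q$ for $i\le n$.*

*(ii) There are $\alpha_1,\dots,\alpha_n\in\mathbb Z_{\ge\mathfrak c}\cup\{\infty\}$, with $\alpha_j\equiv(1-p^j)b_1\pmod q$ when $\alpha_j$ is finite, such that for each $1\le i\le n$ the minimum of*
$$b_{i+1},\quad\alpha_1+pb_i,\quad\alpha_2+p^2b_i,\quad\dots,\quad\alpha_n+p^nb_i\tag{2}$$
*is attained at least twice. If $k=\mathbb F_2$, it must be attained an even number of times.*

**Corollary D.**

1. *Suppose $\gamma=\gamma_i$ for only one index $i$. If $L/K$ has a scaffold, then $\gamma>0$ and $\mathfrak c(L/K)=\gamma$.*
2. *Every sequence satisfying (i) and $\gamma>0$ occurs with a scaffold of precision $\gamma$.*
3. *A scaffold of precision $\mathfrak c$ forces $b_{i+1}\ge p^2b_i+\mathfrak c$ for all $i<n$. Whenever $p\nmid b_1$ and $\mathfrak c\equiv(1-p^2)b_1\pmod q$, some extension attains equality for all $i<n$.*
4. *For $n=3$, a sequence satisfying (i) occurs with a scaffold if and only if $\gamma>0$ or $b_3-p^2b_2=b_2-p^2b_1>0$.*

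Part 2 gives sequences excluded by [EK1, EK2]. An example is $(b_i)=(1,9,49)$ for $p=2$, whose upper breaks $1,5,15$ are not all congruent modulo $4$.

The hypothesis $\gamma>0$ forces $b_n/b_1>p^{n(n+1)/2-1}$, because $b_i\le p^{i-1}u_i$. Part 3 gives scaffolds with $b_i=p^{n+2i-2}-1$, so that $b_n/b_1$ is about $p^{2n-2}$. It also shows that this exponent is the least possible.

The use of $L\otimes_KL$ and of formal groups follows Bondarko. Proposition 4 below is a version of his characterization that keeps track of precision in both directions. We prove it directly.

## 2. Scaffolds and the tensor square

All tensor products are over $K$. A family $(y_j)$ is *orthogonal* if the valuation of every linear combination is the least valuation of its terms. Since $K$ is complete and discretely valued, every finite extension $K'/K$ has an orthogonal basis containing $1$. Hence there is a $K$-linear map
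$$\rho:K'\to K,\qquad \rho(1)=1,\qquad v(\rho y)\ge v(y).\tag{3}$$

Tensor products of subfields of $\bar K$ carry the tensor product valuation $w$ (see [Sc, §17]). Tensor products of orthogonal bases are orthogonal, and $w(y_0\otimes\dots\otimes y_r)=\sum v(y_j)$. The valuation $w$ is unchanged when the fields are enlarged, and $w(ff')\ge w(f)+w(f')$. In these algebras $O(r)$ refers to $w$.

Identify $\bar K\otimes L^{\otimes r}$ with the algebra of functions $G^r\to\bar K$ by
$$(c\otimes y_1\otimes\dots\otimes y_r)(\tau_1,\dots,\tau_r)=c\,\tau_1(y_1)\cdots\tau_r(y_r).$$
Scalars act through the first factor. A function $\mu:G\to K$ lies in $L\otimes L$, and
$$(1\otimes\mu)(\tau,\tau')=\tau\bigl(\mu(\tau^{-1}\tau')\bigr)=\mu(\tau^{-1}\tau').\tag{4}$$
For $X\in L$ put $\delta X=1\otimes X-X\otimes1$. This is the function $\tau\mapsto\tau X-X$. For $e\in L\otimes L$ put $de=e_{13}-e_{12}-e_{23}\in L^{\otimes3}$, where the subscripts show which factors $e$ occupies.

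Recall that $v(\sigma_iX-X)\ge v(X)+b_i$, with equality when $p\nmid v(X)$.

**Lemma 1.**

*(a) Let $h=v(X)$ be prime to $p$, and let $f\in\bar K\otimes L$ satisfy $w(f-\delta X)>h$. Then $1,f,\dots,f^{q-1}$ is an orthogonal $\bar K$-basis, and $w(f^s)=sh$ for $s<q$.*

*(b) If $f\in\bar K\otimes L$ and $f(1)=0$, then $v(f(\sigma_i))\ge w(f)+b_i$.*

*(c) For $e\in L\otimes L$ there is $Y\in L$ with $v(Y)\ge w(e)$ and $w(\delta Y-e)\ge w(de)$.*

*Proof.* (a) The powers $(X^{-1}\otimes X)^s$ with $s<q$ form an orthogonal basis of elements of valuation $0$. By a triangular change of basis, so do the powers of $X^{-1}\delta X=X^{-1}\otimes X-1$. Perturbations of positive valuation preserve this property.

(b) Let $\pi_L$ be a uniformizer of $L$, and write $f=\sum_{1\le s<q}c_s(\delta\pi_L)^s$. By (a), $v(c_s)+s\ge w(f)$. Now use $v(\delta\pi_L(\sigma_i))=1+b_i$.

(c) Take $Y=(\rho\otimes1)e$. Then $(\rho\otimes1\otimes1)(de)=\delta Y-e$. ∎

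A *$\mathfrak c$-pair* $(X,\mu)$ consists of $X\in L$ with $h=v(X)$ prime to $p$ and a function $\mu:G\to K$ such that
$$\mu(1)=0,\qquad \mu=\delta X+O(h+\mathfrak c).$$
For such a pair, Lemma 1(b) gives
$$v(\mu(\sigma_i))=h+b_i,\qquad\text{and hence}\qquad b_i\equiv-h\pmod q.\tag{5}$$
We extend functions on $G$ linearly to $K[G]$.

**Lemma 2.** *If there is a $\mathfrak c$-pair, then there is a scaffold of precision $\mathfrak c$.*

*Proof.* Let $\Theta_0,\dots,\Theta_{q-1}$ be the basis of $K[G]$ dual to $1,\mu,\dots,\mu^{q-1}$. Then $1\otimes y=\sum_s\Theta_s(y)\mu^s$ for $y\in L$. In particular $\Theta_s(1)=0$ for $s>0$.

For $0\le m<q$ we have $1\otimes X^m=(X\otimes1+\mu)^m+O(mh+\mathfrak c)$. By Lemma 1(a),
$$\Theta_s(X^m)=\binom ms X^{m-s}+O\bigl((m-s)h+\mathfrak c\bigr).$$
Put
$$\lambda_t=\pi^{(t-\mathfrak a(t)h)/q}X^{\mathfrak a(t)},\qquad \Psi_i=\pi^{p^{n-i}(b_i+h)/q}\,\Theta_{p^{n-i}}.$$
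The exponents are integers by (5). Since $\binom m{p^{n-i}}\equiv m_{(n-i)}\pmod p$, this is a scaffold with $u_{it}=\mathfrak a(t)_{(n-i)}$. ∎

**Lemma 3.** *Suppose $L/K$ has a scaffold of precision $\mathfrak c$.*

*(a) There is a $\mathfrak c$-pair $(X,\mu)$ such that the function $\partial\mu(\tau,\tau')=\mu(\tau\tau')-\mu(\tau)-\mu(\tau')$ is $O(h+\mathfrak c)$.*

*(b) If $f,f':G\to\bar K$ satisfy $f(1)=0$ and $f'(\tau)^p=f(\tau^p)$ for all $\tau$, then $p\,w(f')\ge w(f)+\mathfrak c$.*

*Proof.* Say that $\xi\in K[G]$ *has shift $r$* if $v(\xi y)\ge v(y)+r$ for all $y\in L$. In that case $v(f(\xi))\ge w(f)+r$ for every $f\in\bar K\otimes L$.

Put $\Psi^{(s)}=\prod_i\Psi_i^{s_{(n-i)}}$. It has shift $\mathfrak b(s)$. Each application of $\Psi_i$ to $\lambda_t$ lowers the digit $\mathfrak a(t)_{(n-i)}$ of the main term by one, or kills the main term if that digit is zero. This has two consequences:

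- $\Psi_i^p$ has shift $p\cdot p^{n-i}b_i+\mathfrak c$.
- The matrix $\bigl(\pi_L^{\mathfrak b(m)-\mathfrak b(s)}\Psi^{(s)}\lambda_{-\mathfrak b(m)}\bigr)_{0\le m,s<q}$ is integral, and its reduction is triangular with nonzero diagonal.

So the $\Psi^{(s)}$ form a basis of $K[G]$. Let $\chi_s:G\to K$ be the dual basis. We have
$$1\otimes\lambda_{-\mathfrak b(m)}=\sum_s\bigl(\Psi^{(s)}\lambda_{-\mathfrak b(m)}\bigr)\chi_s,$$
and the matrix above lies in $GL_q(\mathcal O_L)$. Hence the $\chi_s$ form an orthogonal basis of $\bar K\otimes L$, with $w(\chi_s)=-\mathfrak b(s)$. Since the $\Psi_i$ lie in the augmentation ideal, $\chi_0$ is the constant function $1$.

(a) Take $\mu=\chi_1$ and $h=-b_n$. Then $\mu(1)=0$, and
$$\mu(\tau\tau')=\sum_{s,s'}\mu\bigl(\Psi^{(s)}\Psi^{(s')}\bigr)\chi_s(\tau)\chi_{s'}(\tau').$$
If $s+s'$ involves no carry in base $p$, then $\Psi^{(s)}\Psi^{(s')}=\Psi^{(s+s')}$. These terms add up to $\mu(\tau)+\mu(\tau')$. In every other term the product contains some $\Psi_i^p$, so it has shift $\mathfrak b(s)+\mathfrak b(s')+\mathfrak c$. Thus $\partial\mu=O(h+\mathfrak c)$.

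By (4), $d\mu(\tau,\tau')=\partial\mu(\tau,\tau^{-1}\tau')$, and the function $\chi_{s'}(\tau^{-1}\tau')$ has valuation $w(\chi_{s'})$. So the same expansion gives $d\mu=O(h+\mathfrak c)$. Lemma 1(c) provides $X$ with $v(X)\ge h$ and $\delta X=\mu+O(h+\mathfrak c)$. Finally $v(X)\le w(\delta X)=h$.

(b) Since $K[G]$ is commutative of characteristic $p$, we have $f'(\xi)^p=f(\xi^p)$ for all $\xi\in K[G]$. For $s\ge1$, the element $(\Psi^{(s)})^p$ has shift $p\mathfrak b(s)+\mathfrak c$. Apply this to $f'=\sum_{s\ge1}f'(\Psi^{(s)})\chi_s$. ∎

## 3. Formal groups

Let $F=F_a(S,T)$ be the $p$-typical formal group law over $\mathbb Z_{(p)}[a_1,\dots,a_n]$ with Araki parameters $a_1,\dots,a_n,0,0,\dots$. Put $C_j=\bigl((S+T)^{p^j}-S^{p^j}-T^{p^j}\bigr)/p$. We use the following standard facts [Ra, §A2.2].

- The logarithm of $F$ is $\sum_jl_jT^{p^j}$, where $l_0=1$ and $(p-p^{p^j})l_j=\sum_{i<j}l_ia_{j-i}^{p^i}$. In particular $p^jl_j\in\mathbb Z_{(p)}[a]$.
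- Give $S$ and $T$ weight $1$, and give $a_j$ weight $1-p^j$. Then $F$, its inverse series and its logarithm are homogeneous of weight $1$.
- Modulo $p$, we have $F\equiv S+T-\sum_ja_jC_j \bmod (a_1,\dots,a_n)^2$ and
$$[p]_F(T)=a_1T^p+_Fa_2T^{p^2}+_F\dots+_Fa_nT^{p^n}.\tag{6}$$

We also use Lazard's lemma [La]. Over a field of characteristic $p$, let $E(S,T)$ be a symmetric homogeneous polynomial of degree $m\ge2$ satisfying
$$E(S,T)+E(S+T,T')=E(T,T')+E(S,T+T').\tag{7}$$
Then $E$ is a scalar multiple of $C_j$ if $m=p^j$, and of $(S+T)^m-S^m-T^m$ if $m$ is not a power of $p$.

Suppose now that $h\in\mathbb Z$ and $a_1,\dots,a_n\in K$ satisfy
$$\alpha_j:=v(a_j)+(p^j-1)h\ge\mathfrak c\qquad(1\le j\le n).\tag{8}$$
A monomial $a^IS^iT^{i'}$ of weight $1$, evaluated at elements that are $O(h)$, is $O(h+\sum_jI_j\alpha_j)$. So $F$ converges and defines a group law on the elements $O(h)$ of each of our finite-dimensional algebras. For $r\ge0$, $y,y'=O(h)$ and $z,z'=O(h+r)$, the same bound gives
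$$\begin{aligned}z\pm_Fz'&=z\pm z'+O(h+r+\mathfrak c),\\ F(y+z,y')&=F(y,y')+z+O(h+r+\mathfrak c).\end{aligned}\tag{9}$$

**Proposition 4.** *$L/K$ has a scaffold of precision $\mathfrak c$ if and only if there exist*

- *$X\in L$ with $h=v(X)$ prime to $p$,*
- *$a_1,\dots,a_n\in K$ satisfying (8), and*
- *a homomorphism $\mu:G\to(\{y\in K:v(y)\ge h\},F_a)$,*

*such that $\tau X=F_a(X,\mu(\tau))$ for all $\tau\in G$. In that case $(X,\mu)$ is a $\mathfrak c$-pair.*

*Proof.* Given these data, $\mu=(1\otimes X)-_F(X\otimes1)=\delta X+O(h+\mathfrak c)$ by (9), and Lemma 2 applies. For the converse, start with the pair of Lemma 3(a) and with $a=0$.

*Step 1: making $\mu$ a homomorphism.* Suppose that $(X,\mu)$ is a $\mathfrak c$-pair, that (8) holds, and that
$$e(\tau,\tau')=\mu(\tau\tau')-F_a(\mu(\tau),\mu(\tau'))$$
is $O(h+r)$ for an integer $r\ge\mathfrak c$. Initially this holds with $r=\mathfrak c$.

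Give polynomials the Gauss valuation in which each variable has valuation $h$. By Lemma 1(a), $e=E(\mu(\tau),\mu(\tau'))$ for a unique $E\in K[S,T]$ of degree less than $q$ in each variable. This $E$ is symmetric, satisfies $E(S,0)=0$, and is $O(h+r)$.

Expand $\mu(\tau\tau'\tau'')$ in two ways. By the associativity of $F$ and (9), the two sides of (7) agree up to $O(h+r+\mathfrak c)$ after the substitution of $\mu(\tau),\mu(\tau'),\mu(\tau'')$. Both sides have degree less than $q$ in each variable. By Lemma 1(a), they therefore agree to that order as polynomials.

Let $E_0$ be the sum of those terms $c\pi^mS^iT^{i'}$ of $E$, with $c\in k$, that have valuation exactly $h+r$. Then $E_0$ satisfies (7) exactly. Since $\deg E_0<pq$, Lazard's lemma gives
$$E_0=P(S+T)-P(S)-P(T)+\sum_{j=1}^na_j'C_j,$$
with $P\in TK[T]$, $P=O(h+r)$, $a_j'\in K$ and $v(a_j')+p^jh\ge h+r$.

Replace $\mu$ by $\mu-P(\mu)$ and $a_j$ by $a_j-a_j'$. We still have a $\mathfrak c$-pair, and (8) still holds. The function $e$ changes by $-E_0(\mu(\tau),\mu(\tau'))+O(h+r+\mathfrak c)$, so it becomes $O(h+r+1)$. The successive corrections converge, and in the limit $e=0$.

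*Step 2: correcting $X$.* Now put $e=(1\otimes X)-_F(X\otimes1)-_F\mu\in L\otimes L$. Suppose $e=O(h+r)$ with $r\ge\mathfrak c$. Again this holds initially with $r=\mathfrak c$.

By (4) and Step 1, $\mu_{13}=\mu_{12}+_F\mu_{23}$. Hence $e_{13}=e_{12}+_Fe_{23}$, and (9) gives $de=O(h+r+\mathfrak c)$. By Lemma 1(c) there is $Y\in L$ with $v(Y)\ge h+r$ and $\delta Y=e+O(h+r+\mathfrak c)$. Replacing $X$ by $X-_FY$ makes $e=O(h+r+\mathfrak c)$. In the limit $e=0$, which is the required identity. ∎

## 4. The ramification breaks

### Proof of Theorem C

*Necessity.* Take the data of Proposition 4, and define $\alpha_j$ by (8). Condition (i) and the congruences for the $\alpha_j$ follow from (5).

Put $\mu_i=\mu(\sigma_i)$ and $\mu_{n+1}=0$. By (6),
$$\mu_{i+1}=a_1\mu_i^p+_F\dots+_Fa_n\mu_i^{p^n}\qquad(1\le i\le n).\tag{10}$$
The valuations of $\mu_{i+1},a_1\mu_i^p,\dots,a_n\mu_i^{p^n}$ are the numbers (2), each increased by $h$. By (9), the terms of least valuation must cancel under ordinary addition. So there are at least two of them, and an even number if $k=\mathbb F_2$.

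*Sufficiency.* Put $h=-b_1$. We first solve (10) in $K$, with $v(\mu_i)=h+b_i$ and $v(a_j)=\alpha_j-(p^j-1)h$. These numbers are multiples of $q$ when finite. Set $a_j=0$ if $\alpha_j=\infty$. Write each remaining $a_j$, and each $\mu_i$ with $i\le n$, as the appropriate power of $\pi$ times an unknown unit $A_j$ or $M_i$.

Let $J_i$ be the set of $j$ for which $\alpha_j+p^jb_i$ attains the minimum in (2). Let $\nu_i=1$ if $b_{i+1}$ attains it, and $\nu_i=0$ otherwise. Each $J_i$ is nonempty. Since the $b_i$ increase,
$$\max J_{i+1}\le\min J_i.\tag{11}$$
After division by a power of $\pi$, the $i$th equation of (10) is a power series equation over $\mathcal O_K$ with coefficients tending to $0$. Its reduction is
$$\sum_{j\in J_i}A_jM_i^{p^j}-\nu_iM_{i+1}=0.\tag{12}$$

The system (12) has a solution with all unknowns in $k^\times$. If $k=\mathbb F_2$, set them all equal to $1$. Otherwise solve the equations in order. By (11), the only unknowns in the $i$th equation that can have occurred earlier are $M_i$ and $A_{\max J_i}$. Fix these two. At least one further term remains, and the remaining terms can take arbitrary nonzero values. This suffices, because when $|k|>2$ every nonzero element is a sum of any prescribed positive number of nonzero elements.

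Put $z_i=A_{\min J_i}$ if $|J_i|\ge2$. Otherwise $\nu_i=1$, and we put $z_i=M_{i+1}$. The unknown $z_i$ occurs linearly, with nonzero coefficient, in the $i$th equation of (12). By (11), it occurs in no earlier one. So the Jacobian with respect to $z_1,\dots,z_n$ is triangular and invertible. Hensel's lemma gives a solution of (10).

Thus $\mu_1$ generates a cyclic group $\Gamma\subset K$ of order $q$ under $F_a$. All its elements have valuation greater than $h$. Consider
$$Q(T)=\prod_{\zeta\in\Gamma}F_a(T,\zeta)-\pi^h .$$
In the Gauss valuation in which $T$ has valuation $h$, we have $Q=T^q-\pi^h+O(qh+1)$. By Weierstrass preparation, the zeros of $Q$ with $v\ge h$ are the roots of a polynomial of degree $q$ over $K$, and they all have $v=h$.

Let $X$ be one of them. Since $v_K(X)=h/q$, the field $L=K(X)$ is totally ramified of degree $q$. It contains the $q$ distinct zeros $F_a(X,\zeta)$, so it is Galois with group $\Gamma$. By Proposition 4 it has a scaffold of precision $\mathfrak c$. By (5), its breaks are $v(\mu_i)-h=b_i$. ∎

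### Proof of Corollary D(3)

Since $b_{n+1}=\infty$, we have $|J_n|\ge2$. By (11), every $j\in J_i$ with $i<n$ is at least $2$. Hence
$$b_{i+1}\ge\alpha_j+p^jb_i\ge\mathfrak c+p^2b_i.$$
For the sequence with $b_{i+1}=p^2b_i+\mathfrak c$, the congruence on $\mathfrak c$ gives (i). Take $\alpha_1=\mathfrak c+(p^2-p)b_n$, $\alpha_2=\mathfrak c$, and $\alpha_j=\infty$ for $j>2$. Each minimum in (2) is then attained exactly twice. ∎

**Lemma 5.** *If $L/K$ has a scaffold of precision $\mathfrak c>\gamma$, then $\gamma=\gamma_i$ for at least two indices $i$.*

*Proof.* Take $\alpha_j$ as in Theorem C, and put $\mathcal N(x)=\min_j(\alpha_j+p^jx)$ for $x\ge0$. This function is concave, and its slopes are powers of $p$. By (ii), $\mathcal N(b_i)\le b_{i+1}$, with equality unless $\mathcal N$ has a corner at $b_i$. In particular it has a corner at $b_n$.

Put $b_0=0$. Let $\Phi$ be the continuous function with $\Phi(0)=0$ and slope $p^{n-i}$ on $(b_i,b_{i+1})$. Then $\Phi(b_i)=qu_i$. The function $H=\mathcal N-\Phi$ satisfies $H(0)\ge\mathfrak c$ and $H(b_i)\le\gamma_i$ for $1\le i<n$, and it tends to infinity. So it has a minimum $m\le\gamma<H(0)$.

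The slope of $H$ can increase only at the breaks. Hence a maximal interval on which $H=m$ has the form $[b_r,b_s]$ with $1\le r\le s\le n$.

At $b_r$, the left slope of $\mathcal N$ is less than $p^{n-r+1}$, and the right slope is at least $p^{n-r}$. By concavity both equal $p^{n-r}$. So $b_r$ is not a corner, which gives $r<n$ and $\gamma_r=m$. Moreover $H$ is constant just to the right of $b_r$, so $s>r$.

At $b_s$, the left slope of $\mathcal N$ is $p^{n-s+1}$, and the right slope exceeds $p^{n-s}$. Again the two slopes agree, so $s<n$ and $\gamma_s=m$. Hence $\gamma_r=\gamma_s=\gamma$. ∎

## 5. Proof of Theorem A

For a Witt vector over one of our valued algebras, put $w_i(\vec z)=\min_{j\le i}p^{i-j}w(z_j)$, with $w_0=\infty$. The Witt polynomials are isobaric, so
$$\begin{aligned}w_i(\vec y\pm\vec z)&\ge\min\{w_i(\vec y),w_i(\vec z)\},\\ (\vec y\pm\vec z)_i&=y_i\pm z_i+O\bigl(p\min\{w_{i-1}(\vec y),w_{i-1}(\vec z)\}\bigr).\end{aligned}\tag{13}$$
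Call a vector $\vec z$ of length $n$ *good* if $w_{n-1}(\vec z)>0$ and $w(z_n)\ge0$. By (13), the good vectors form a group.

By (1), $w_i(\vec\beta)=-qu_i$. The equation $\phi\vec x=\vec x+\vec\beta$ then gives $pw_i(\vec x)\ge\min\{w_i(\vec x),-qu_i\}$. Hence
$$w_i(\vec x)\ge-qu_i/p.\tag{14}$$

For $t\in\bar K^n$ define the additive operator $\Lambda_t\vec z=\sum_iV^{n-i}([t_i]\vec z)$. Call $t$ *normalized* if $v(t_i)=b_i/p^{i-1}$ for all $i$. The parameters in Theorem A will be the $q$th powers of these $t_i$. For normalized $t$,
$$\begin{aligned}w_n\bigl(V^{n-i}([t_i]\vec z)\bigr)&=b_i+w_i(\vec z),\\ pw_{n-1}\bigl(V^{n-i}([t_i]\vec z)\bigr)&=b_i+pw_{i-1}(\vec z).\end{aligned}\tag{15}$$

Let $\vec g=1\otimes\vec x-\vec x\otimes1\in W_n(L\otimes L)$. As a function on $G$, it sends $\sigma^m$ to $m\in W_n(\mathbb F_p)$. Therefore $\Lambda_t\vec g$ is the homomorphism $G\to W_n(\bar K)$ sending $\sigma$ to $(t_n,\dots,t_1)$. Its last coordinate takes the value $t_i^{p^{i-1}}$ at $\sigma_i$.

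**Lemma 6.** *If $t$ is normalized and $\vec f=\Lambda_t\vec g$ is good, then $L/K$ has a scaffold and $\mathfrak c(L/K)=pw_{n-1}(\vec f)$.*

*Proof.* Put $\eta=pw_{n-1}(\vec f)>0$. Let $(c_j)$ be an orthogonal $K$-basis of $L(t_1,\dots,t_n)$. Expand $f_n$ both as a tensor and as a function:
$$f_n=\sum_jc_j\otimes X_j=\sum_jc_j\mu_j,\qquad X_j\in L,\quad \mu_j:G\to K.$$
By (4), the function $f_n(\tau^{-1}\tau')-f_n(\tau')+f_n(\tau)$ is the tensor $\sum_jc_j\otimes(\mu_j-\delta X_j)$. Since $\vec f(\tau^{-1}\tau')=\vec f(\tau')-\vec f(\tau)$, it is $O(\eta)$ by (13). Thus, for every $j$,
$$v(X_j)\ge-v(c_j),\qquad w(\mu_j-\delta X_j)\ge\eta-v(c_j).$$

Since $v(f_n(\sigma_n))=b_n$, some $j$ has $v(c_j\mu_j(\sigma_n))=b_n$. Then $h=-v(c_j)$ is an integer congruent to $-b_n$ modulo $q$. Lemma 1(b) gives $v(\sigma_nX_j-X_j)=h+b_n$, which forces $v(X_j)=h$. So $(X_j,\mu_j)$ is an $\lceil\eta\rceil$-pair, and Lemma 2 gives $\mathfrak c(L/K)\ge\eta$.

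Conversely, $\vec f(\tau^p)=p\vec f(\tau)$ gives $f_j(\tau)^p=f_{j+1}(\tau^p)$. By Lemma 3(b),
$$pw(f_j)\ge w(f_{j+1})+\mathfrak c(L/K).$$
Since $w(f_n)\ge0$, we get $p^{n-j}w(f_j)\ge\mathfrak c(L/K)$ for all $j<n$. That is, $\eta\ge\mathfrak c(L/K)$. ∎

The next proof uses a truncated form of Fontaine's passage from logarithms to Witt covectors [Fo].

**Lemma 7.** *If $L/K$ has a scaffold, then $\Lambda_t\vec g$ is good for some normalized $t$.*

*Proof.* Fix a large integer $N>n$.

*Step 1: a universal approximate homomorphism.* Regard the $a_j$ as indeterminates, and put $R=\mathbb Z_{(p)}[a_1^{1/p^N},\dots,a_n^{1/p^N}]$. Write $p^jl_j=\sum_Ic_{jI}a^I$ with $c_{jI}\in\mathbb Z_{(p)}$. Define
$$\vec\ell(T)=\sum_{0\le j<N}\sum_Ic_{jI}\,V^{N-1-j}\bigl[a^{I/p^j}T\bigr]\in W_N(R[T]).$$
The last ghost component $\sum_ip^{i-1}z_i^{p^{N-i}}$ is additive in $\vec z$. On $\vec\ell$ it equals $p^{N-1}\sum_{j<N}l_jT^{p^j}$. Hence the last ghost component of
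$$\vec e=\vec\ell(F(S,T))-\vec\ell(S)-\vec\ell(T)$$
has order at least $p^N$ in $S,T$.

We claim that the reduction $\bar e_i$ of $e_i$ modulo $p$ has order at least $p^i$. Lift each $\bar e_i$ to a series $\hat e_i$ over $R$ of the same order. Replacing the $e_i$ by the $\hat e_i$ changes the ghost component by a multiple of $p^N$. If the claim holds for all indices below $i$, it follows that $p^{i-1}\hat e_i^{\,p^{N-i}}$ vanishes modulo $p^i$ and terms of degree at least $p^N$. Since $R$ is torsion-free and $R/pR$ is a domain, the claim holds for $i$.

The coordinates $\ell_i$ and $e_i$ are homogeneous of weight $p^{i-N}$ and have no constant term. Setting $a=0$ shows that $\ell_N=T+(\text{terms of degree}\ge2)$.

*Step 2: specialization.* Take $X,\mu,a$ from Proposition 4. Replace $\mu$ by the scalar multiple $X^{-1}\mu$, and $a_j$ by $a_jX^{p^j-1}$. By homogeneity, $\mu$ is still a homomorphism for $F_a$. Now
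$$w(\mu)=0,\qquad v(\mu(\sigma_i))=b_i,\qquad v(a_j)\ge\theta(p^j-1),$$
for some $\theta>0$ independent of $N$.

A monomial of weight $p^{i-N}$ and degree $m$ in $S,T$ has a coefficient $a^I$ with
$$p^{N-i}v(a^I)\ge\theta(p^{N-i}m-1).$$
This has two consequences.

- The vector $\vec f$ formed by the last $n$ coordinates of $\vec\ell(\mu)$ is good, and $f_n=\mu+O(\theta)$.
- The map $\tau\mapsto\vec\ell(\mu(\tau))\in W_N(\bar K)$ is a homomorphism modulo the subgroup $\{w_N\ge M\}$, where $M=\theta(p^N-1)$.

Since $q$ kills $G$, we have $w_N\bigl(q\,\vec\ell(\mu(\tau))\bigr)\ge M$. As $q=V^n\phi^n$, this says that $p^{N-i}v\bigl(\ell_i(\mu(\tau))\bigr)\ge M$ for $i\le N-n$. So $\vec\ell(\mu(\tau))\equiv V^{N-n}\vec f(\tau)$ modulo $\{w_N\ge M\}$. Therefore $\vec f:G\to W_n(\bar K)$ is a homomorphism modulo $\{w_n\ge M\}$.

*Step 3: an exact homomorphism.* Put $(t_n,\dots,t_1)=\vec f(\sigma)$. All values of all coordinates of $\Lambda_t\vec g-\vec f$ then have valuation at least $M/q$.

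There is a constant $C$, depending only on $L/K$, such that $w(f)\ge\min_\tau v(f(\tau))-C$ for all $f:G\to\bar K$. To see this, expand $f$ in indicator functions. So for large $N$ we have $w_n(\Lambda_t\vec g-\vec f)>0$.

Then $\Lambda_t\vec g$ is good, and its last coordinate differs from $\mu$ by a term of positive valuation. Evaluating at $\sigma_i$ and using Lemma 1(b) gives $v(t_i^{p^{i-1}})=b_i$. ∎

*Proof of Theorem A.* It remains to replace $\vec g$ by $\vec D$. We have $\phi^n\vec x=\vec x+\vec U$. Put
$$\vec y=\phi^{-n}\vec U\in W_n(K^{1/q}),\qquad \vec g\,'=1\otimes\vec y-\vec y\otimes1.$$
Then $\vec x-\vec y=\phi^{-n}\vec x$. By (14), $w_i(\vec g-\vec g\,')\ge-u_i/p$ in $W_n(\bar K\otimes\bar K)$. For normalized $t$, (15) gives
$$w_n(\Lambda_t\vec g-\Lambda_t\vec g\,')\ge\min_i(b_i-u_i/p)>0,$$
$$pw_{n-1}(\Lambda_t\vec g-\Lambda_t\vec g\,')\ge\min_{i<n}(b_{i+1}-u_i).$$

By the first bound, $\Lambda_t\vec g$ is good if and only if $\Lambda_t\vec g\,'$ is good. By Lemmas 6 and 7, this happens for some normalized $t$ exactly when a scaffold exists. In that case the second bound exceeds $\mathfrak c(L/K)$, by Corollary D(3) and $u_i\le b_i$. Lemma 6 then gives $pw_{n-1}(\Lambda_t\vec g\,')=\mathfrak c(L/K)$.

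Finally, consider the ring isomorphism
$$\bar K\otimes K^{1/q}\to\bar K[\epsilon]/(\epsilon^q),\qquad c\otimes z^{1/q}\mapsto c^q\,z(\pi+\pi\epsilon).$$
It sends $\sum_{s<q}c_s\pi^{-s/q}\otimes\pi^{s/q}$ to $\sum_{s<q}c_s^q(1+\epsilon)^s$, so it carries $w$ to $v_K$. It sends $\vec g\,'$ to $\vec D$ and $t_i$ to $t_i^q$. This proves Theorem A. ∎

## 6. The range $\gamma>0$

### Proof of Theorem B

By (13) and (14), $x_i^p=x_i+\beta_i+O(-pqu_{i-1})$. Iterating this, and applying (13) to $\vec g$, we get
$$x_i^q=x_i+B_i+O(-q^2u_{i-1}),\qquad g_i=\delta x_i+O(-qu_{i-1}).\tag{16}$$
There are no error terms for $i=1$.

Let $m_0,\dots,m_n\in K$, with $m_1,\dots,m_n$ not all zero. Put
$$X=m_0+\sum_{i\ge1}m_ix_i,\qquad\mu=\sum_{i\ge1}m_ig_i,\qquad y=m_0^q+\sum_{i\ge1}m_i^qB_i .$$
The function $\mu$ takes values in $K$, and $\mu(\sigma_i)=m_i$. Lemma 1(b) gives $v(m_i)\ge w(\mu)+b_i$. By (16), $\mu=\delta X+O(w(\mu)+\gamma)$. In particular $w(\mu)=w(\delta X)\ge v(X)$. Now (14) and (16) give
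$$v(X^q-y)\ge qv(X)+q\min\bigl\{\gamma,\ \min_i(b_i-u_i/p)\bigr\}>qv(X).$$
Therefore
$$v(X)=v_K(y).\tag{17}$$
If $p\nmid v_K(y)$, then $(X,\mu)$ is a $\gamma$-pair, and Lemma 2 gives a scaffold of precision $\gamma$.

Conversely, suppose a scaffold exists. Take $t$ from Lemma 7, and put $c_i=t_i^{p^{i-1}}$, so that $v(c_i)=b_i$. By (14) and (15), each summand of $\Lambda_t\vec g$ has $pw_{n-1}\ge\gamma$. By (13) and (16), the last coordinate of $\Lambda_t\vec g$ is therefore $\sum_ic_i\delta x_i+O(\gamma)$. So, with $c_0=-\sum_{i\ge1}c_ix_i$,
$$w\Bigl(c_0\otimes1+\sum_{i\ge1}c_i\otimes x_i\Bigr)\ge0.$$

Divide by $c_n$ and apply $\rho\otimes1$, with $\rho$ as in (3). We obtain an element $X$ of the form above, with $m_n=1$ and $v(X)\ge-b_n$. Since $\sigma_nX-X=1$, we must have $v(X)=-b_n$. By (17), $v_K(y)=-b_n$, which is prime to $p$. ∎

**Remark.** The theorem of Elder and Keating is a special case. Choose $m_0=0$, $m_n=1$, and the other $m_i$ so that $\sum_im_i\omega_i^{p^j}=0$ for $0\le j\le n-2$. By [EK1, Lemma 3.4], $v(m_i)=b_i-b_n$. Then
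$$y=\sum_im_i^q\bigl(\beta_i+\kappa_i^p+\dots+\kappa_i^{p^{n-1}}\bigr).$$
Under their hypotheses, the unique term of least valuation is $m_1^q\beta_1$, so $v_K(y)=-b_n$.

### Proof of Corollary D(1), (2) and (4)

(1) Lemma 5 gives $1\le\mathfrak c(L/K)\le\gamma$. Theorem B gives $\mathfrak c(L/K)\ge\gamma$.

(2) We construct an explicit Witt vector. Choose $m_i\in K$ with $v(m_i)=b_i-b_n$. Let $(\beta_1,\dots,\beta_n)$ be a multiple of the vector of signed maximal minors of the matrix $(m_i^{p^j})_{1\le j<n,\,1\le i\le n}$, scaled so that $v_K(\beta_1)=-b_1$. Then
$$\sum_im_i^{p^j}\beta_i=0\qquad(1\le j<n).$$
Each minor has a unique term of least valuation, in which the larger exponents go with the smaller indices $i$. Comparing adjacent minors gives
$$v_K(\beta_{i+1})-v_K(\beta_i)=-p^{n-i}(b_{i+1}-b_i)/q=u_i-u_{i+1}.$$
So $v_K(\beta_i)=-u_i$.

By (i), the $u_i$ are prime to $p$. Also $p^iu_{i+1}\ge b_{i+1}>qu_i$, so $u_{i+1}>pu_i$. By (1), $\vec\beta$ defines an extension with the prescribed breaks. Finally, $\sum_im_i^qB_i=\sum_im_i^q\beta_i$ has $v_K=-b_n$, because $b_i>u_i$ for $i>1$. Theorem B applies.

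(4) For $n=3$ we have $\gamma_2-\gamma_1=(b_3-p^2b_2)-(b_2-p^2b_1)$. The statement follows from parts 1–3. ∎

## 7. An example with $\gamma<0$

Let $p=2$, $n=3$ and $\vec\beta=(\pi^{-3},\pi^{-11},\pi^{-27})$. The lower breaks are $3,19,83$, and $\gamma_1=\gamma_2=-5$. So both Elder–Keating inequalities fail.

In this example $O(\cdot)$ refers to $v_K$. The Witt addition formulas give
$$U_1=\pi^{-12}+\pi^{-6}+\pi^{-3},\quad U_2=\pi^{-44}+\pi^{-22}+O(-18),\quad U_3=\pi^{-108}+O(-66).$$
From $\vec U+\vec D=\vec U(\pi+\pi\epsilon)$ we get
$$\begin{aligned}
D_1&=\pi^{-12}\epsilon^4+\pi^{-6}\epsilon^2+O(-3),\\
D_2&=(\pi^{-44}+\pi^{-24})\epsilon^4+\pi^{-22}\epsilon^2+O(-18),\\
D_3&=(\pi^{-108}+\pi^{-88})\epsilon^4+O(-68).
\end{aligned}$$
Take $t_1=\pi^3$, $t_2^2=\pi^{19}$ and $t_3^4=\pi^{83}+\pi^{99}$. Then
$$Z_1=t_3D_1,\qquad Z_2=t_3^2D_2+t_2D_1,$$
$$Z_3=t_3^4D_3+t_2^2D_2+t_1D_1+t_2t_3^2D_1D_2.$$
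Using $\epsilon^8=0$, we find $v_K(Z_1)=35/4$, $v_K(Z_2)=7/2$ and $v_K(Z_3)\ge0$. By Theorem A, $L/K$ has a scaffold and $\mathfrak c(L/K)=7$. This attains the bound in Corollary D(3).

**Galois module structure.** Let $r$ be the least positive residue of $b_1$ modulo $q$. By [BCE, Theorem 4.8], as applied in [EK1, Corollary 5.3], $\mathcal O_L$ is free over its associated order if there is a scaffold of precision at least $r$ and $r\mid p^m-1$ for some $1\le m\le n$. In the example $r=3$, so $\mathcal O_L$ is free. For every extension satisfying the criterion of Theorem B, the precision requirement holds automatically, because $0<\gamma\equiv b_1\pmod q$.
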